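# Gaussian fluctuations in equipartition: all eigenvectors at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=\sum_l p_lW_l$ be a linear combination of Wigner matrices. Cipolloni, Erdős, Henheik and Kolupaiev proved that the deviation from equipartition of energy in one bulk eigenvector of $H$ is asymptotically Gaussian. We prove a joint central limit theorem for the entire array of overlaps $\langle u_i,W_lu_j\rangle$, $1\le i\le j\le N$, including the spectral edges. It holds uniformly over products of convex sets, has an explicit polynomial rate, and gives asymptotic independence from the eigenvalues. It needs only $4+\varepsilon$ moments, and the exponent $4$ cannot be lowered. Consequences include moderate deviations, Gumbel laws, and the sharp constant in the equipartition bound of Bao, Erdős and Schnelli.

## 1. Introduction

### 1.1. Known results

Let $W_1,\dots,W_k$ be independent $N\times N$ Wigner matrices, all real ($\beta=1$) or all complex ($\beta=2$), with all moments finite. Let $p\in\mathbb R^k$ be a unit vector. Let $H=\sum_l p_lW_l$ have eigenvalues $\lambda_1\le\dots\le\lambda_N$ and orthonormal eigenvectors $u_i$. Bao, Erdős and Schnelli [1, Theorem 3.4] proved that, with very high probability,
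$$\max_{i,j}\big|\langle u_i,p_lW_lu_j\rangle-p_l^2\lambda_i\mathbf 1_{i=j}\big|\le N^{-1/2+\varepsilon}.\tag{1.1}$$
Cipolloni, Erdős, Henheik and Kolupaiev [2, Theorem 2.2] proved that, for a single bulk index $i\in[\varepsilon N,(1-\varepsilon)N]$,
$$\sqrt{\frac{\beta N}{2p_l^2(1-p_l^2)}}\,\big(\langle u_i,p_lW_lu_i\rangle-p_l^2\lambda_i\big)\Longrightarrow\mathcal N(0,1)\tag{1.2}$$
in the sense of moments, with an unspecified polynomial rate. They also obtained joint convergence in $l$, and indicated an extension to finitely many bulk overlaps [2, Corollary 2.3 and Remark 2.4]. To my knowledge these are the best previous results on this problem.

Much more is known for *deterministic* observables. Overlap central limit theorems are proved in [3, 4] in the bulk and in [5] at the edge. For smooth entries, [6] gives joint normality of up to $N^{1/2-\varepsilon}$ eigenvector projections. Gumbel laws for eigenvector coordinates appear in [6, 7, 8]. These results do not cover the observable $W_l$, which is dependent on $H$.

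### 1.2. New results

Fix $k\ge2$, and let $\mathbb F=\mathbb R$ if $\beta=1$ and $\mathbb F=\mathbb C$ if $\beta=2$. Let $W_1,\dots,W_k$ be random Hermitian matrices over $\mathbb F$, and put $x_{ab}=\sqrt N\,((W_l)_{ab})_{l\le k}$. We assume:

- **(A1)** The vectors $x_{ab}$, $a\le b$, are independent and centred.
- **(A2)** For $a<b$, the vector $\sqrt\beta\,x_{ab}\in\mathbb F^k=\mathbb R^{\beta k}$ has identity covariance.
- **(A3)** $\mathbb E|x_{ab}|^\mu\le C_0$ for all $a\le b$.

The model of [2] satisfies these conditions for every $\mu$. We do not assume identically distributed entries, and the matrices $W_l$ need only be uncorrelated.

Let $H=\sum_lp_lW_l$, where the unit vector $p$ may depend on $N$. Choose an orthonormal eigenbasis of $H$ as any Borel function of $(W_1,\dots,W_k)$. Multiply its vectors by independent uniform signs ($\beta=1$) or phases ($\beta=2$) $\omega_i$, and call the result $(u_i)$. For $i\le j$ define
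$$X_{ij}=\sqrt{\frac{\beta N}{1+\mathbf 1_{i=j}}}\,\Big(\langle u_i,W_lu_j\rangle-p_l\lambda_i\mathbf 1_{i=j}\Big)_{l\le k}.$$
This vector lies in the real Euclidean space $\mathsf E_{ij}$, where
$$\mathsf E_{ii}=\{x\in\mathbb R^k:p\cdot x=0\},\qquad \mathsf E_{ij}=\{x\in\mathbb F^k:p\cdot x=0\}\quad(i<j).$$
Let $Z_{ij}$ be independent standard Gaussian vectors in these spaces. Write $X=(X_{ij})_{i\le j}$, $Z=(Z_{ij})_{i\le j}$ and $\lambda=(\lambda_i)_{i\le N}$.

**Theorem 1.** *Assume (A1)–(A3) with $\mu>4$. Let $0<c<1/24$ and $\kappa=\mu(\frac12-2c)-2$. There is $C=C(k,\mu,C_0,c)$ with the following property. Let $K=\prod_{i\le j}K_{ij}$, where the $K_{ij}\subset\mathsf E_{ij}$ are arbitrary convex Borel sets. Let $g:\mathbb R^N\to[0,1]$ be smooth, with $\sum_{i_1,\dots,i_n}|\partial_{i_1}\cdots\partial_{i_n}g|\le C_0$ for $1\le n\le6$. Then*
$$\Big|\mathbb E\big[g(N\lambda)\mathbf 1(X\notin K)\big]-\mathbb E[g(N\lambda)]\,\mathbb P(Z\notin K)\Big|\le CN^{-c}\,\mathbb P(Z\notin K)+CN^{-\kappa}.\tag{1.3}$$
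*In particular, with $c_\mu=\min\{\frac1{25},\frac{\mu-4}{4\mu+2}\}$,*
$$\sup_K\big|\mathbb P(X\in K)-\mathbb P(Z\in K)\big|\le CN^{-c_\mu}.\tag{1.4}$$

Thus all $N(N+1)/2$ overlaps may be constrained at the same time, and five moments give the rate $N^{-1/25}$. The factor $g$ can test bulk gaps or rescaled edge eigenvalues.

For the next statement fix $l$ with $0<|p_l|<1$, and put $\zeta_{ij}=\operatorname{sgn}(p_l)(X_{ij})_l/\sqrt{1-p_l^2}$. Then $\zeta_{ii}$ is the left side of (1.2). Let $\mathsf z$ be a standard real Gaussian variable.

**Corollary 2.** *Assume (A1)–(A3) with $\mu>4$.*

*(a) We have $\max_{1\le i\le N}\sup_x|\mathbb P(\zeta_{ii}\le x)-\mathbb P(\mathsf z\le x)|\le CN^{-c_\mu}$.*

*(b) Suppose (A3) holds for every $\mu$, with $C_0=C_0(\mu)$. Fix $c<1/24$, $B>0$ and $n\in\mathbb N$. Uniformly in $1\le i\le N$ and $0\le x\le B\sqrt{\log N}$,*
$$\mathbb P(\pm\zeta_{ii}>x)=(1+O(N^{-c}))\,\mathbb P(\mathsf z>x),\qquad\mathbb E\zeta_{ii}^n=\mathbb E\mathsf z^n+O(N^{-c}).$$
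*The same holds for absolute moments.*

*(c) With $n_N=\binom N2$, the distribution functions of*
$$\max_i\zeta_{ii}^2-2\log N+\log(\pi\log N)\quad\text{and}\quad\max_{i<j}|\zeta_{ij}|^2-2\log n_N+(2-\beta)\log(\pi\log n_N)$$
*both converge to $\exp(-e^{-x/2})$. Consequently, the left side of (1.1) equals*
$$(2+o(1))\,|p_l|\sqrt{1-p_l^2}\,\sqrt{\frac{\log N}{\beta N}}\qquad\text{in probability}.$$

**Sharpness.** The convergence in (1.4) can fail for every $\mu<4$. Take $k=2$ and $p_1=p_2$, and let $W_2$ be Gaussian. Let $W_1$ be independent of $W_2$, with i.i.d. off-diagonal entries of tail index in $(\max(\mu,2),4)$. The largest entry of $W_1$ tends to infinity in probability, and hence so does $\|H\|$, while $\|W_2\|$ stays bounded. Therefore $\max(|X_{11}|,|X_{NN}|)\to\infty$ in probability.

Products of convex sets cannot be replaced by all convex sets. If the $W_l$ have zero diagonal, then $X$ lies in the subspace $\sum_iX_{ii}=0$, which has Gaussian measure zero. I do not claim that the exponent $1/24$ is optimal.

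### 1.3. Method and credits

After a rotation, $X$ consists of the overlaps of matrices $V^\alpha$ that are uncorrelated with $H$. This is the cancellation exploited in [1]. We keep $H$ fixed and replace the entries of the $V^\alpha$ by independent Gaussians, one at a time. Only one Taylor term is critical, and a sign symmetry shows that it is small. No Dyson Brownian motion is needed.

The remaining difficulty is that some of the $N$ eigenvalues will have very close neighbours, so their eigenvectors are unstable. Proposition 11 shows that such eigenvectors are no more likely than others to have a large overlap, up to a factor $N^{o(1)}$.

Several tools are adapted from earlier work:

- Lindeberg replacement with gap cutoffs [9], and the principle that third-order terms with an unmatched index are small (see, e.g., [10]);
- the minor argument for gaps [11], and regularised eigenvalues [12];
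- comparison of small probabilities [13], used in [8] for the joint event of a small gap and a large eigenvector coordinate;
- smooth maxima [14], moment-preserving truncation [15], and the weak local law bootstrap [16, 17].

We prove every random matrix estimate that we use.

## 2. Reduction and conventions

Apply to $(W_1,\dots,W_k)$ a real orthogonal $k\times k$ matrix with first row $p$. This gives a tuple $\mathbf M=(H,\mathbf V)=(H,V^1,\dots,V^{k-1})$ satisfying (A1)–(A3). In the basis of $p^\perp$ formed by the other rows,
$$X_{ij}=\sqrt{\frac{\beta N}{1+\mathbf 1_{i=j}}}\,\big(\langle u_i,V^\alpha u_j\rangle\big)_{\alpha<k}.$$
We regard this as a real vector of dimension at most $2k$. Orthogonal or unitary invariance gives the following fact.

**(G)** Suppose the $V^\alpha$ are independent GOE/GUE matrices, independent of $H$, and the eigenbasis depends only on $H$ and $\omega$. Then $X$ has the law of $Z$ and is independent of $H$.

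Fix $c'$ with $c<c'<\min(2c,1/24)$, and set
$$q=N^{2c},\qquad\delta=N^{-c'},\qquad\eta=\delta/N.$$
Then
$$q^6\le N^{1/2},\qquad\delta^{-12}\le N^{1/2},\qquad q\delta\text{ is a positive power of }N.\tag{2.1}$$
Constants $C$ may depend on $k,\mu,C_0,c,c'$ and on parameters fixed within a proof. We may assume that $N$ is large.

**Lemma 3.** *Let $x$ be a random vector of fixed dimension with $\mathbb E|x|^\mu\le C_0$, and let $R\ge1$. On an enlarged probability space there is $x'$ with the same mean and covariance such that*
$$|x'|\le CR,\qquad \mathbb E|x'|^4\le C,\qquad \mathbb P(x'\ne x)\le CR^{-\mu}.$$
*If $x$ is standard Gaussian, the last bound can be replaced by $Ce^{-R}$.*

*Proof.* Let $\epsilon=R^{-\mu}$, or $\epsilon=e^{-R}$ in the Gaussian case. Then $\mathbb P(|x|>R)\le C\epsilon$ and $\mathbb E[|x|^2;|x|>R]\le CR^2\epsilon$. Let $\Omega$ be the union of $\{|x|>R\}$ and an independent event of probability $\epsilon$. We have $\epsilon\le\mathbb P(\Omega)\le C\epsilon$ and $\mathbb E[|x|^2\mid\Omega]\le CR^2$.

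Off $\Omega$, put $x'=x$. On $\Omega$, put $x'=\mathbb E[x\mid\Omega]+\operatorname{Cov}(x\mid\Omega)^{1/2}\varsigma$, where $\varsigma$ is an independent vector of independent uniform signs. The first two moments are unchanged. The other claims follow since $R^4\epsilon\le C$. ∎

For a position $e=(a,b)$ with $a\le b$, write $h_e=H_{ab}$ and $v_e=(V^\alpha_{ab})_\alpha$, both regarded as real vectors. For a large constant $C_1$, let $\mathcal B$ be the convex set of tuples with $|h_e|,|v_e|\le C_1/q$ for all $e$. Let $\mathcal A$ be the class of random tuples in $\mathcal B$ that satisfy (A1), (A2) and
$$\mathbb E|h_e|^4,\ \mathbb E|v_e|^4\le C_1N^{-2}.$$

Apply Lemma 3 independently at each position, with $R=\sqrt N/q$. The given tuple then agrees with a member of $\mathcal A$ outside an event of probability $CN^2R^{-\mu}=CN^{-\kappa}$. **It therefore suffices to prove (1.3) for $\mathbf M\in\mathcal A$.**

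Similarly, let $\boldsymbol\Gamma$ be the truncation of $k-1$ independent GOE/GUE matrices, taken independent of everything else. Denote its entries by $\gamma_e$. It agrees with the untruncated matrices outside an event of probability $CN^2e^{-R}$, which is negligible whenever we use (G).

The class $\mathcal A$ is closed under replacing $v_e$ by $\gamma_e$, and under replacing $(h_e,v_e)$ by $-(h_e,v_e)$.

**Domination.** We write $A\prec B$ if, for all $\xi,D>0$ and large $N$,
$$\mathbb P\big(|A|>N^\xi B+N^{-D}\big)\le N^{-D},$$
uniformly over $\mathcal A$ and over all indices and free parameters. Note the additive term $N^{-D}$. We also use this notation for deterministic quantities. If $A\prec B$ and $|A|\le N^C$, then $\mathbb E|A|\prec\mathbb EB$. Every quantity to which we apply this rule is polynomially bounded on $\mathcal B$. The abbreviation w.v.h.p. means with probability at least $1-N^{-D}$ for every $D$ and large $N$.

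**Neighbours.** A *neighbour* of $\mathbf M\in\mathcal B$ is a point of $\mathcal B$ that differs from $\mathbf M$ in at most two positions. For a function $F$ on $\mathcal B$, let $F^\sharp(\mathbf M)$ be the supremum of $F$ over the neighbours of $\mathbf M$. The segment from $\mathbf M$ to a neighbour consists of neighbours. Along it, boundedly many real coordinates change, each by $O(1/q)$.

**Derivatives.** The symbol $\partial^{r,s}$ denotes any partial derivative of order $r$ in the real coordinates of $H$ and of order $s$ in those of $\mathbf V$. We always assume $r+s\le6$, and we write $\partial^r=\partial^{r,0}$.

## 3. The replacement lemma

**Lemma 4.** *Let $\Phi$ be a smooth real function of $\mathbf M$, invariant under simultaneous conjugation by diagonal sign matrices. Suppose that $|\partial^{r,s}\Phi|\le N^{-s/2}\Theta$ on $\mathcal B$ whenever $s\ge1$. Then, for every $(H,\mathbf V)\in\mathcal A$,*
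$$|\mathbb E\Phi(H,\mathbf V)-\mathbb E\Phi(H,\boldsymbol\Gamma)|\le CN^{-1/2}\sup_{\mathcal A}\mathbb E\Theta^\sharp.$$

*Proof.* Put $\bar\Theta=\sup_{\mathcal A}\mathbb E\Theta^\sharp$. Replace $v_e$ by $\gamma_e$, one position at a time. All intermediate tuples belong to $\mathcal A$.

At the step for $e=(a,b)$, let $\varphi(h,v)$ denote $\Phi$ as a function of the entries at $e$. Let $\Theta_e$ be the supremum of $\Theta$ over the allowed values of these entries. Both $\varphi$ and $\Theta_e$ are independent of $(h_e,v_e,\gamma_e)$, and $\mathbb E\Theta_e\le\bar\Theta$. Below, derivatives of $\varphi$ are evaluated at $(0,0)$.

If $a=b$, we use
$$\varphi(h,v)=\varphi(h,0)+\varphi_v[v]+O\big(\Theta_e(N^{-1/2}|v||h|+N^{-1}|v|^2)\big).$$
The first term is unaffected by the replacement, and the second has mean zero. So the step changes the expectation by $O(N^{-3/2}\bar\Theta)$.

If $a<b$, we expand first in $v$ and then in $h$:
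$$\begin{aligned}\varphi(h,v)={}&\varphi(h,0)+\varphi_v[v]+\varphi_{vh}[v,h]+\tfrac12\varphi_{vv}[v,v]+\tfrac12\varphi_{vhh}[v,h,h]\\&+O\big(\Theta_e(N^{-1/2}|v||h|^3+N^{-1}|v|^2|h|+N^{-3/2}|v|^3)\big).\end{aligned}$$
By (A1) and (A2), the first four terms have the same expectation for $v=v_e$ and for $v=\gamma_e$. The remainder has expectation $O(N^{-5/2}\bar\Theta)$. The fifth term has expectation of the same order, provided every component $\Psi$ of $\varphi_{vhh}$ satisfies
$$|\mathbb E\Psi|\le CN^{-1}\bar\Theta.\tag{3.1}$$

To prove (3.1), regard $\Psi$ as a function of the entries at positions other than $e$. Conjugate by the diagonal sign matrix whose only negative entry is the $a$-th. This negates the off-diagonal entries in row and column $a$, including those at $e$. Since $\Phi$ is invariant and $\Psi$ is a derivative of odd order at $e$, negating the other $N-2$ off-diagonal positions in that row changes $\Psi$ to $-\Psi$.

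Perform these $N-2$ sign changes one at a time. Again all intermediate tuples belong to $\mathcal A$. At a position $e'$, expand $\Psi$ to second order in $x=(h_{e'},v_{e'})$ around zero. The constant and quadratic terms agree for $x$ and $-x$, and the linear term has mean zero.

The remainder involves sixth derivatives of $\Phi$ with $s\ge1$. It is therefore at most $CN^{-1/2}|x|^3\Theta_{e,e'}$, where $\Theta_{e,e'}$ is the supremum of $\Theta$ over the entries at both positions. This supremum is independent of $x$ and has expectation at most $\bar\Theta$. Each sign change thus costs $O(N^{-2}\bar\Theta)$. Adding them gives $2|\mathbb E\Psi|\le CN^{-1}\bar\Theta$, which is (3.1).

Summing over the $N$ diagonal and $O(N^2)$ off-diagonal positions proves the lemma. ∎

## 4. Two spectral estimates

Let $G(z)=(H-z)^{-1}$ and $\|G\|_{\max}=\max_{a,b}|G_{ab}|$. Define
$$Q=Q(H)=(\log N)^2+\sup_{E\in\mathbb R}\|G(E+\mathrm i/N)\|_{\max}\le2N.$$
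By the spectral theorem, every unit eigenvector satisfies
$$\|u\|_\infty^2\le Q/N.\tag{4.1}$$
Likewise, every interval of length $2/N$ contains at most $2Q$ eigenvalues. Summing over such intervals, of which at most $N$ are occupied, gives
$$\sum_{\ell:\,|\lambda_\ell-z|\ge t}\frac1{|\lambda_\ell-z|}\le\frac{2Q}t+CQN\log N\le\frac{Q^2}t\qquad(z\in\mathbb C,\ 0<t\le1/N).\tag{4.2}$$
Let $H^{(\mathcal T)}$ be the minor obtained by deleting the rows and columns in $\mathcal T$, and let $G^{(\mathcal T)}$ be its resolvent.

**Lemma 5.** *We have $Q^\sharp\prec1$. Moreover, all unit eigenvectors $w$ of the minors $H^{(a)}$ satisfy $\|w\|_\infty\prec N^{-1/2}$.*

*Proof.* Let $h$ be a column of $H$, or of a minor, with its diagonal entry removed. For deterministic $w$, Bernstein's inequality gives
$$\langle h,w\rangle\prec q^{-1}\|w\|_\infty+N^{-1/2}\|w\|.\tag{4.3}$$
Suppose the right side is at most $b$ for every row and column $w$ of a deterministic matrix $B$. Then
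$$\langle h,Bh\rangle-N^{-1}\operatorname{Tr}B\prec b.\tag{4.4}$$
Indeed, Bernstein's inequality handles the diagonal part and gives $\|h\|\prec1$. The sum $\sum_a\bar h_a\sum_{a'<a}B_{aa'}h_{a'}$ is a martingale whose square function is $\prec b\|h\|$ by (4.3). Burkholder's inequality shows that the sum is $\prec b$. The other triangular part is treated in the same way.

The Ward identity is $\sum_b|G_{ab}|^2=\sum_b|G_{ba}|^2=\operatorname{Im}G_{aa}/y$, where $y=\operatorname{Im}z$. It gives $|\partial_yG_{ab}|\le\|G\|_{\max}/y$. Hence $y\|G(E+\mathrm iy)\|_{\max}$ is nondecreasing in $y$.

Let $\mathsf P(y)$ be the statement that $\sup_E\|G^{(\mathcal T)}(E+\mathrm iy)\|_{\max}\prec1$, uniformly over sets $\mathcal T$ of any fixed size. Clearly $\mathsf P(1)$ holds. Fix $0<\epsilon\le c/2$. We claim that $\mathsf P(N^\epsilon y)$ implies $\mathsf P(y)$ when $N^{-1+7\epsilon}\le y\le1$.

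By monotonicity, all these resolvents have entries $\prec N^\epsilon$ at height $y$. By the Ward identity, the right side of (4.3) is then $\prec N^{-3\epsilon}$ for their rows and columns. Drop $\mathcal T$ from the notation and put $\mathfrak m=N^{-1}\operatorname{Tr}G$. Schur's formulas read
$$G_{aa}^{-1}=H_{aa}-z-\langle h,G^{(a)}h\rangle,\qquad G_{ab}=-G_{aa}(h^*G^{(a)})_b\quad(a\ne b).$$
Use (4.3) and (4.4) conditionally on $H^{(a)}$, together with $|\operatorname{Tr}G-\operatorname{Tr}G^{(a)}|\le C/y$. We obtain
$$G_{ab}\prec N^{-2\epsilon}\ \ (a\ne b),\qquad1+(z+\mathfrak m)G_{aa}\prec N^{-2\epsilon},\qquad1+(z+\mathfrak m)\mathfrak m\prec N^{-2\epsilon},$$
where the last estimate follows by averaging the second.

By a net argument, w.v.h.p. these three quantities have modulus at most $1/2$ for all $|E|\le N^2$. On this event $|G_{aa}|\le3|\mathfrak m|$. Moreover, $|\mathfrak m|\ge1$ implies $|z+\mathfrak m|\le2$. For $|E|\le5$ this gives $|\mathfrak m|\le8$. For $|E|\ge5$ it gives $|\mathfrak m|\notin[1,3)$, so $|\mathfrak m|<1$ by continuity from $E=\pm N^2$. The region $|E|\ge N^2$ is trivial because $\|H\|\le N$. This proves the claim.

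After boundedly many steps we reach a height $y\le N^{-1+8\epsilon}$. Monotonicity then gives $\sup_E\|G^{(\mathcal T)}(E+\mathrm i/N)\|_{\max}\prec N^{8\epsilon}$. Since $\epsilon$ is arbitrary, $Q\prec1$, and the bound for eigenvectors of minors follows as in (4.1).

Finally, the resolvent $G'$ of a neighbour satisfies $\|G'\|_{\max}\le\|G\|_{\max}+Cq^{-1}\|G\|_{\max}\|G'\|_{\max}$. Hence $Q^\sharp\le2Q$ w.v.h.p. ∎

**Lemma 6.** *For fixed $m\ge1$, uniformly in $i\le N-m$ and $t\ge N^{-1/4}$,*
$$\mathbb P(\lambda_{i+m}-\lambda_i\le t/N)\prec t^m.$$

*Proof.* Fix $a$. Let $h$ be the $a$-th column of $H$ without its diagonal entry, and let $(\nu_n,w_n)$ be the ordered eigenpairs of $H^{(a)}$. Let $u'$ be $u_i$ without its $a$-th coordinate. The eigenvalue equation gives $(H^{(a)}-\lambda_i)u'=-u_i(a)h$, so
$$|u_i(a)|\,|\langle w_n,h\rangle|\le|\nu_n-\lambda_i|.$$
Put $Y^a=(\sqrt N\operatorname{Re}\langle w_n,h\rangle)_{i\le n<i+m}\in\mathbb R^m$.

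Suppose $\lambda_{i+m}-\lambda_i\le t/N$. By interlacing, $|Y^a|\le\sqrt{2m}\,t$ for every $a$ with $|u_i(a)|^2\ge1/(2N)$. By (4.1) there are at least $N/(2Q)$ such indices. Therefore
$$\mathbf 1(\lambda_{i+m}-\lambda_i\le t/N)\le\frac{2Q}N\sum_a\mathbf 1\big(|Y^a|\le\sqrt{2m}\,t\big).\tag{4.5}$$

Condition on $H^{(a)}$ and assume $\max_n\|w_n\|_\infty\le N^{-1/3}$, which holds w.v.h.p. For $|\theta|\le N^{1/4}$, the vector $w=\sum_n\theta_nw_n$ satisfies $\|w\|=|\theta|$ and $\|w\|_\infty=o(1)$. The variable $\theta\cdot Y^a$ is a sum of independent centred terms with variances $|w(b)|^2/\beta$ and third absolute moments $O(|w(b)|^3)$. Hence $|\mathbb Ee^{\mathrm i\theta\cdot Y^a}|\le e^{-|\theta|^2/8}$.

Esseen's inequality [18] states that any random vector $Y\in\mathbb R^m$ satisfies
$$\mathbb P(|Y|\le\rho)\le C_m\rho^m\int_{|\theta|\le1/\rho}|\mathbb Ee^{\mathrm i\theta\cdot Y}|\,d\theta\qquad(\rho>0).$$
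So each event on the right of (4.5) has conditional probability $O(t^m)$. Taking expectations in (4.5) finishes the proof. ∎

## 5. Deterministic derivative bounds

For $E\in\mathbb R$ and $t>0$, put
$$f_{E,t}(x)=\frac{t^2}{(x-E)^2+t^2},\qquad F_{E,t}=f_{E,t}(H)=t^2G(E+\mathrm it)G(E-\mathrm it).$$
Note that $f_{E,t}(x)\le\min(1,t/|x-E|)$. Define
$$Y_{E,E'}=N\sum_\alpha\operatorname{Tr}\big(F_{E,1/N}V^\alpha F_{E',1/N}V^\alpha\big)\ge0,\qquad\Lambda^2=1+\sup_{E,E'}Y_{E,E'}.$$
On $\mathcal B$ we have $\Lambda\le N^C$. Taking $E=\lambda_i$ and $E'=\lambda_j$ shows that $N\sum_\alpha|\langle u_i,V^\alpha u_j\rangle|^2\le\Lambda^2$ in every eigenbasis.

To estimate derivatives at a given point $\mathbf M$, fix an eigenbasis at that point. For a matrix $A$, set
$$|A|_1=\sum_{i,j}|\langle u_i,Au_j\rangle|,\qquad|A|_\infty=\max_{i,j}|\langle u_i,Au_j\rangle|.$$
For scalars, $|\cdot|_1$ is the modulus. These norms satisfy
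$$|AB|_1\le|A|_1|B|_1,\qquad|ABA'|_1\le|A|_1|B|_\infty|A'|_1,\qquad|\operatorname{Tr}AB|\le|A|_1|B|_\infty.\tag{5.1}$$
By (4.1) and the definition of $\Lambda$,
$$|\partial^{1,0}H|_\infty,\ |\partial^{0,1}V^\alpha|_\infty\le2Q/N,\qquad|V^\alpha|_\infty\le\Lambda N^{-1/2}.\tag{5.2}$$

Let $0<\rho\le1$. At the given point, we call

- a scalar or matrix function $A(H)$ *$\rho$-regular* if $|\partial^rA|_1\le Q^C\rho^{-r}$ for $0\le r\le6$;
- a real function $E(H)$ *$\rho$-slow* if $|\partial^rE|\le Q^CN^{-1}\rho^{1-r}$ for $1\le r\le6$.

Constants are slow. Sums and products of boundedly many regular functions are regular.

**Lemma 7.** *(a) Let $E$ be $\rho$-slow, let $w\in\mathbb C$ be constant, and let $\rho/N\le t\le1/N$. If $\operatorname{dist}(E+w,\operatorname{spec}H)\ge t/2$, then $tG(E+w)$ is $\rho$-regular. In particular, $F_{E,t}$ is $\rho$-regular.*

*(b) If $A$ and $B$ are $\rho$-regular matrix functions, then*
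$$|\partial^{r,s}\,N\operatorname{Tr}(AV^\alpha BV^\alpha)|\le Q^C\Lambda^2\rho^{-r}N^{-s/2}.$$

*Proof.* (a) By (4.2), $|G|_1\le2Q^2/t\le2Q^2N/\rho$. The derivative $\partial^rG$ is a sum of boundedly many terms $\pm GD_1G\cdots D_nG$, where $D_j=\partial^{r_j}(H-E)$, $r_j\ge1$ and $\sum_jr_j=r$. By (5.2) and slowness, $|D_j|_\infty|G|_1\le Q^C\rho^{-r_j}$. Now apply (5.1).

(b) This follows from Leibniz's rule, (5.1) and (5.2). ∎

**Lemma 8.** *There are smooth functions $\tilde\lambda_i(H)$, depending only on the spectrum, that are $\delta$-slow everywhere and satisfy $|\tilde\lambda_i-\lambda_i|\le Q^C\eta$.*

*Proof.* The smoothed counting function
$$\mathsf n(E)=\sum_\ell\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_\ell}\eta\Big)$$
is smooth in $(E,H)$ and increases strictly from $0$ to $N$. Define $\tilde\lambda_i$ by $\mathsf n(\tilde\lambda_i)=i-\frac12$.

Put $J=Q^2$ if $Q^2\delta\le1$, and $J=N$ otherwise. In both cases $J\le Q^{2/c'}$. At $E=\lambda_i+J\eta$ we have
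$$\mathsf n(E)\ge i-\frac\eta\pi\sum_{\ell\le i}\frac1{E-\lambda_\ell}\ge i-\frac1\pi.$$
Here we used (4.2) in the first case and a termwise bound in the second. Symmetrically, $\mathsf n(\lambda_i-J\eta)\le i-1+1/\pi$. Hence $|\tilde\lambda_i-\lambda_i|\le J\eta$.

With $G=G(E+\mathrm i\eta)$, we have $\partial_E\mathsf n=\pi^{-1}\operatorname{Im}\operatorname{Tr}G$ and $\partial^1\mathsf n=-\pi^{-1}\operatorname{Im}\operatorname{Tr}(G\,\partial^1H)$. By (4.2), (5.1) and (5.2),
$$|\partial_E^n\partial^r\mathsf n|\le Q^C\eta^{-n}\delta^{-r}\qquad(1\le n+r\le6).$$
The term $\ell=i$ alone gives $\partial_E\mathsf n(\tilde\lambda_i)\ge Q^{-C}/\eta$. Implicit differentiation in the variables $E/\eta$ and $H/\delta$ yields $|\partial^r\tilde\lambda_i|\le Q^C\eta\delta^{-r}$ for $r\geq1$. This is $\delta$-slowness. ∎

We measure the isolation of $\lambda_i$ by the continuous function
$$\sigma_i=\sum_{\ell\ne i}f_{\lambda_i,\eta}(\lambda_\ell)=\operatorname{Tr}F_{\lambda_i,\eta}-1.$$

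**Lemma 9.** *Fix a point $\mathbf M$. For each $i$ with $\sigma_i\le1/2$, the function $\sigma_i$ is smooth near $\mathbf M$ and $\delta$-regular at $\mathbf M$. The eigenvectors with these indices can be chosen smoothly near $\mathbf M$ so that, at $\mathbf M$, for any two such indices $i\le j$,*
$$|\partial^{r,s}X_{ij}|\le Q^C\Lambda\,\delta^{-r}N^{-s/2}.$$

*Proof.* If $\sigma_i\le1/2$, all other eigenvalues are at distance at least $\eta$ from $\lambda_i$. Near $\mathbf M$ the spectral projection is $P_i=-(2\pi\mathrm i)^{-1}\oint G(z)\,dz$, taken over a fixed circle of radius $\eta/2$. By Lemma 7(a), $P_i$ is $\delta$-regular. Since $\partial^1\lambda_i=\operatorname{Tr}(P_i\,\partial^1H)$, the eigenvalue $\lambda_i$ is $\delta$-slow. Lemma 7(a) then shows that $\sigma_i$ is $\delta$-regular.

Let $u_i$ be the eigenvector at $\mathbf M$, and choose $P_iu_i/\langle u_i,P_iu_i\rangle^{1/2}$ as the eigenvector nearby. Up to a constant factor, the components of $X_{ij}$ are then
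$$\frac{\sqrt N\,\langle u_i,P_iV^\alpha P_ju_j\rangle}{\langle u_i,P_iu_i\rangle^{1/2}\langle u_j,P_ju_j\rangle^{1/2}}.$$
The two inner products in the denominator are $\delta$-regular and equal $1$ at $\mathbf M$. The bound follows from (5.1) and (5.2). ∎

## 6. An a priori bound

We first prove (1.1) uniformly over $\mathcal A$.

**Proposition 10.** $\Lambda^\sharp\prec1$.

*Proof.* Write $Y=Y_{E,E'}$. Lemma 7 with $\rho=1$ gives $|\partial^{r,s}Y|\le Q^C\Lambda^2N^{-s/2}$. Integrating along segments to neighbours, we get
$$Y^\sharp\le Y+q^{-1}(Q^\sharp)^C(\Lambda^\sharp)^2.$$
Taking the supremum over $E,E'$ and using Lemma 5 shows that $(\Lambda^\sharp)^2\le2\Lambda^2$ w.v.h.p.

Suppose that $\Lambda^2\prec\psi$ for a deterministic $\psi\in[1,N^C]$, and put $\psi'=1+\psi/q$. Then $Y^\sharp\prec Y+\psi'$. Fix an integer $n\ge6$ and apply Lemma 4 with
$$\Phi=Y^n,\qquad\Theta=Q^C\sum_{j=1}^6\Lambda^{2j}Y^{n-j}.$$
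Since $N^{-1/2}\le q^{-6}$, we have $N^{-1/2}\Theta^\sharp\prec\psi'(Y+\psi')^{n-1}$. On the Gaussian side, (G) gives
$$Y(H,\boldsymbol\Gamma)\prec\operatorname{Tr}F_{E,1/N}\operatorname{Tr}F_{E',1/N}\le Q^2\prec1.$$
Hence $y=\sup_{\mathcal A}(\mathbb EY^n)^{1/n}$ satisfies $y^n\prec1+\psi'(y+\psi')^{n-1}$. It follows that $y\prec\psi'$. As $n$ is arbitrary, Markov's inequality gives $Y\prec\psi'$.

The function $Y_{E,E'}$ is $N^C$-Lipschitz in $(E,E')$, and it is at most $1$ if $\max(|E|,|E'|)\ge N^2$. A net argument therefore gives $\Lambda^2\prec\psi'$. Starting from the deterministic bound and iterating boundedly many times, we obtain $\Lambda^2\prec1$. ∎

## 7. Gaussian tails in the presence of a small gap

Let $\widehat X_{ij}(\mathbf M)$ be the maximum of $|X_{ij}|$ over all orthonormal eigenbases. Put $A_0=A_N=0$ and
$$A_\ell=\big(1+(\tilde\lambda_{\ell+1}-\tilde\lambda_\ell)^2/\eta^2\big)^{-1}\qquad(1\le\ell<N).$$
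For $1\le\ell<N$, Lemma 8 gives
$$Q^{-C}\le A_\ell\big(1+(\lambda_{\ell+1}-\lambda_\ell)^2/\eta^2\big)\le Q^C,\qquad|\partial^r\log A_\ell|\le Q^C\delta^{-r}\quad(r\ge1).\tag{7.1}$$
By Lemma 6 with $m=1$,
$$\mathbb EA_\ell\prec\sum_{n\ge0}4^{-n}\,\mathbb P(\lambda_{\ell+1}-\lambda_\ell\le2^n\eta)\prec\delta.\tag{7.2}$$

**Proposition 11.** *Uniformly in $i\le j$, in $\ell$ and in $t\ge0$,*
$$\mathbb P(\widehat X_{ij}^\sharp\ge t)\prec e^{-t^2/2},\qquad\mathbb E\big[A_\ell\,\mathbf 1(\widehat X_{ij}^\sharp\ge t)\big]\prec\delta\,e^{-t^2/2}.$$

*Proof.* Let $(A,\bar a)$ be either $(1,1)$ or $(A_\ell,\delta)$ with $1\le\ell<N$. In both cases $\mathbb EA\prec\bar a$.

*Step 1: a smooth majorant.* Put $\eta_1=\delta^{1/2}/N$ and
$$f=1-(1-f_{\tilde\lambda_i,\eta_1})(1-f_{\tilde\lambda_j,\eta_1}),\qquad F=f(H).$$
Then $0\le f\le1$. Expanding the product and using Lemmas 7 and 8 shows that $F$ is $\delta$-regular. Define
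$$Y=\frac{\beta N}2\sum_\alpha\operatorname{Tr}(FV^\alpha FV^\alpha)=\sum_{n\le n'}f(\lambda_n)f(\lambda_{n'})|X_{nn'}|^2.\tag{7.3}$$
The second equality holds in every eigenbasis.

By Lemma 8, both $f(\lambda_i)$ and $f(\lambda_j)$ are at least $1-Q^C\delta$. Hence $\widehat X_{ij}^2\le Y+Q^C\Lambda^2\delta$. Lemma 7(b), Lemma 5 and Proposition 10 give $Y^\sharp-Y\prec(q\delta)^{-1}$. Consequently,
$$(\widehat X_{ij}^\sharp)^2\le Y+1\qquad\text{w.v.h.p.}\tag{7.4}$$

Fix $D>1$ and $\tau\in(0,1)$, and put $L=2D\log N$. Choose a smooth nondecreasing function $\vartheta$ with $\vartheta(y)\le y$, equal to $y$ for $y\le L$ and constant for $y\ge L+1$. We take its derivatives bounded independently of $N$. Set
$$\Phi=A\exp\Big(\frac{1-\tau}2\,\vartheta(Y)\Big)\le2N^D.$$

*Step 2: the Gaussian expectation.* Choose a fixed $m$ so large that $N^2\delta^{m/4}\le N^{-D-2}$. By Lemmas 5 and 6 there is an event $\Omega$, determined by $H$ and of probability at least $1-N^{-D-1}$, with the following properties. Every interval of length $\delta^{1/4}/N$ contains at most $m$ eigenvalues, and $2Q^2\delta^{1/4}\le1$.

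On $\Omega$, (4.2) gives $\operatorname{Tr}F_{E,\eta_1}\le m+2Q^2\delta^{1/4}\le m+1$ for every $E$. Thus $\operatorname{Tr}F\le2m+2$.

For $0\le y\le1$, convexity gives $1-(1-\tau)y\ge\tau^y$. If $\mathbf V$ is exactly Gaussian and independent of $H$, then (G) and (7.3) yield
$$\mathbb E\big[e^{(1-\tau)Y/2}\mid H\big]\le\prod_{n\le n'}\big(1-(1-\tau)f(\lambda_n)f(\lambda_{n'})\big)^{-k}\le\tau^{-k(\operatorname{Tr}F)^2}.$$
On $\Omega$ the right side is bounded by a constant. Since $A$ depends only on $H$,
$$\mathbb E\Phi(H,\boldsymbol\Gamma)\le C\,\mathbb EA+CN^{-1}\prec\bar a.\tag{7.5}$$

*Step 3: comparison.* By (7.1) and Lemma 7(b),
$$|\partial^{r,s}\log\Phi|\le(Q\Lambda)^C\delta^{-r}N^{-s/2}\qquad(r+s\ge1).$$
So Lemma 4 applies with $\Theta=(Q\Lambda)^C\delta^{-5}\Phi$. The same bound gives $\log\Phi^\sharp-\log\Phi\prec(q\delta)^{-1}$, so that $\Phi^\sharp\le2\Phi$ w.v.h.p. Hence $\Theta^\sharp\prec\delta^{-5}\Phi$.

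Since $N^{-1/2}\delta^{-5}\le N^{-1/4}$, the finite number $\bar\Phi=\sup_{\mathcal A}\mathbb E\Phi$ satisfies
$$\bar\Phi\le\sup_{\mathcal A}\mathbb E\Phi(H,\boldsymbol\Gamma)+\tfrac12\bar\Phi+N^{-1}.$$
By (7.5), $\bar\Phi\prec\bar a$.

For $t^2\le L$, (7.4) and Markov's inequality give
$$\mathbb E\big[A\,\mathbf 1(\widehat X_{ij}^\sharp\ge t)\big]\le2e^{-(1-\tau)t^2/2}\bar\Phi+N^{-D}\le2N^{\tau D}e^{-t^2/2}\bar\Phi+N^{-D}.$$
For $t^2>L$, monotonicity in $t$ bounds the left side by $2N^{\tau D-D}\bar\Phi+N^{-D}$. Taking $D$ arbitrarily large, and then $\tau D$ arbitrarily small, proves both estimates. ∎

## 8. Proof of Theorem 1

Let $\mathbf M\in\mathcal A$. We may assume that no $K_{ij}$ is empty. In this section, pairs $(i,j)$ range over those with $K_{ij}\ne\mathsf E_{ij}$. Put
$$\pi_{ij}=\mathbb P(Z_{ij}\notin K_{ij}),\qquad\Sigma=\sum\pi_{ij},\qquad t_{ij}=\big(\operatorname{dist}(0,K_{ij}^c)-\delta\big)_+.$$
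Steps 1–4 prove that
$$\mathbb E\big[g(N\lambda)\mathbf 1(X\notin K)\big]-\mathbb E[g(N\lambda)]\,\mathbb P(Z\notin K)\prec\delta\Sigma.\tag{8.1}$$

**Step 1: convex geometry.** Let
$$d_{ij}(x)=\operatorname{dist}(x,K_{ij})-\operatorname{dist}(x,K_{ij}^c),\qquad S_{ij}=\{|d_{ij}|\le\delta\}.$$
The signed distance $d_{ij}$ is convex and $1$-Lipschitz, with $|\nabla d_{ij}|=1$ almost everywhere. If $d_{ij}(x)\ge-\delta$, then $|x|\ge t_{ij}$. We claim that
$$e^{-t_{ij}^2/2}\prec\pi_{ij},\qquad\mathbb P(Z_{ij}\in S_{ij})\prec\delta\pi_{ij}.\tag{8.2}$$

Let $\rho=\operatorname{dist}(0,K_{ij}^c)$. Separating $K_{ij}$ by hyperplanes from points of its complement gives
$$\pi_{ij}\ge\mathbb P(\mathsf z>\rho)\ge C^{-1}(1+\rho)^{-1}e^{-\rho^2/2}.$$
Since $t_{ij}^2\ge\rho^2-2\delta\rho$, the first claim follows when $\rho\le\log N$. For larger $\rho$, its left side is smaller than every power of $N$.

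For the second claim, let $B$ be the centred ball of radius $\log N$. A convex subset of $B$ has perimeter at most that of $B$. By the coarea formula, $S_{ij}\cap B$ therefore has volume at most $C\delta(\log N)^{2k}$. The Gaussian density on $S_{ij}$ is at most $e^{-t_{ij}^2/2}$, and the Gaussian measure of $B^c$ is smaller than every power of $N$. This proves (8.2).

Let $\phi_{ij}^\pm$ be the convolution of $\mathbf 1(d_{ij}>\mp\delta/2)$ with a standard mollifier supported in the ball of radius $\delta/4$. Then
$$0\le\phi_{ij}^-\le\mathbf 1_{K_{ij}^c}\le\phi_{ij}^+\le1,$$
and $\phi_{ij}^\pm=\mathbf 1_{K_{ij}^c}$ outside $S_{ij}$. The derivatives of $\phi^\pm_{ij}$ of order $n$ are $O(\delta^{-n})$. Also, $\phi_{ij}^\pm(x)>0$ implies $|x|\ge t_{ij}$.

**Step 2: removing small gaps.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\chi_i=\chi(\sigma_i)$ and
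$$\mathcal E=\{\chi_i\chi_j<1\text{ and }X_{ij}\notin K_{ij}\text{ for some }(i,j)\}.$$

W.v.h.p. we have $4Q^2\delta\le1$. In that case, (4.2) shows that $\sigma_i\le1/4$ unless another eigenvalue lies within $4Q^2\eta$ of $\lambda_i$. By (7.1), it follows that $\mathbf 1(\chi_i<1)\prec A_{i-1}+A_i$. Proposition 11, (8.2) and a union bound now give
$$\mathbb P(\mathcal E)\prec\delta\Sigma,\qquad\mathbb P(X\notin K)\prec\Sigma.\tag{8.3}$$
These bounds hold for every member of $\mathcal A$, including $(H,\boldsymbol\Gamma)$.

Define
$$y_{ij}^\pm=\chi_i\chi_j\,\phi_{ij}^\pm(X_{ij}),\qquad T^\pm=\sum N^{3(y_{ij}^\pm-1)},\qquad I^\pm=1-\chi(T^\pm).$$
If all $y_{ij}^\pm$ vanish, then $T^\pm\le1/N$ and $I^\pm=0$. If some $y_{ij}^\pm$ equals $1$, then $I^\pm=1$. Therefore
$$I^-\le\mathbf 1(X\notin K)\le I^++\mathbf 1_{\mathcal E},\tag{8.4}$$
$$|I^\pm-\mathbf 1(X\notin K)|\le\mathbf 1_{\mathcal E}+\sum\mathbf 1(X_{ij}\in S_{ij}).\tag{8.5}$$

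**Step 3: comparison.** Put $\tilde g=g(N\tilde\lambda)$. By Lemma 8 and the assumption on $g$, the function $\tilde g$ is $\delta$-regular and
$$|\tilde g-g(N\lambda)|\le Q^C\delta.\tag{8.6}$$
Let $\Phi^\pm(\mathbf M)=\tilde g\,\mathbb E_\omega I^\pm$, where $\mathbb E_\omega$ averages over the signs or phases.

Only simple eigenvalues have $\chi_i\ne0$. Hence $\Phi^\pm$ does not depend on the choice of eigenbasis, and it is invariant under conjugation by sign matrices.

Near any given point, the indices with $\sigma_i>1/2$ have $\chi_i\equiv0$. For the other indices we may use the eigenvectors of Lemma 9, multiplied by $\omega_i$. Thus $\Phi^\pm$ is smooth. For each fixed $\omega$, the chain rule gives
$$|\partial^{r,s}y_{ij}^\pm|\le(Q\Lambda)^C\delta^{-2r-s}N^{-s/2}.$$
Since $\log N\le Q$, this implies
$$|\partial^{r,s}T^\pm|\le(Q\Lambda)^C\delta^{-2r-s}N^{-s/2}\,T^\pm.$$

The derivatives of $\chi$ are supported in $[1/4,1/2]$, so the factor $T^\pm$ is bounded wherever it enters a derivative of $I^\pm$. Moreover, $I^\pm$ and all its derivatives vanish unless $T^\pm\ge1/4$. That requires $y_{ij}^\pm>0$ for some pair, and hence $\widehat X_{ij}\ge t_{ij}$. Finally, $2r+s\le11$ when $s\ge1$. So Lemma 4 applies to $\Phi^\pm$ with
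$$\Theta=(Q\Lambda)^C\delta^{-11}\sum\mathbf 1(\widehat X_{ij}\ge t_{ij}).$$
By Lemma 5, Propositions 10 and 11, and (8.2), we have $\sup_{\mathcal A}\mathbb E\Theta^\sharp\prec\delta^{-11}\Sigma$. Using (2.1), we conclude that
$$\mathbb E\Phi^\pm(H,\mathbf V)-\mathbb E\Phi^\pm(H,\boldsymbol\Gamma)\prec N^{-1/2}\delta^{-11}\Sigma\le\delta\Sigma.\tag{8.7}$$

**Step 4: the Gaussian side.** For $(H,\boldsymbol\Gamma)$, choose an eigenbasis depending only on $H$ and $\omega$. By (G), (8.2), (8.3) and (8.5),
$$\mathbb E\Phi^\pm(H,\boldsymbol\Gamma)-\mathbb E[\tilde g]\,\mathbb P(Z\notin K)\prec\delta\Sigma.$$
For $(H,\mathbf V)$, (8.4) gives
$$\mathbb E\Phi^-\le\mathbb E\big[\tilde g\,\mathbf 1(X\notin K)\big]\le\mathbb E\Phi^++\mathbb P(\mathcal E).$$
Together with (8.3) and (8.7), these bounds prove (8.1) with $\tilde g$ in place of $g(N\lambda)$. Restoring $g(N\lambda)$ costs $\prec\delta\Sigma$, by (8.6), (8.3) and $\mathbb P(Z\notin K)\le\Sigma$. This proves (8.1).

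**Step 5: conclusion.** By independence, $\mathbb P(Z\in K)\le e^{-\Sigma}$. Hence $\Sigma\le(1+\Sigma)\,\mathbb P(Z\notin K)$. If $\Sigma\le1+\log N$, the right side of (8.1) is therefore $\prec\delta\,\mathbb P(Z\notin K)$.

If $\Sigma>1+\log N$, remove constraints one at a time until the corresponding sum lies in $[\log N,1+\log N]$. This produces a product set $K'\supset K$ with $\mathbb P(Z\in K')\le1/N$. Applying (8.1) to $K'$ with $g=1$ gives $\mathbb P(X\in K')\prec\delta$. So both $\mathbb P(X\in K)$ and $\mathbb P(Z\in K)$ are $\prec\delta$, while $\mathbb P(Z\notin K)\ge1/2$.

In both cases, the left side of (1.3) is $\prec\delta\,\mathbb P(Z\notin K)$. Since $c'>c$, it is at most $N^{-c}\,\mathbb P(Z\notin K)+N^{-D}$ for every $D$ and large $N$. With the truncation in Section 2, this proves (1.3).

For (1.4), take $g=1$ and $c=c_\mu$. With this choice $\kappa\ge c_\mu$. ∎

## 9. Proof of Corollary 2

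The projection of the $l$-th coordinate vector onto $p^\perp$ has squared length $1-p_l^2$. The Gaussian counterparts of the $\zeta_{ij}$ are therefore independent standard Gaussian vectors, in $\mathbb R$ for $i=j$ and in $\mathbb R^\beta$ for $i<j$. Conditions of the form $\pm\zeta_{ii}\le x$ or $|\zeta_{ij}|\le x$ define convex subsets of $\mathsf E_{ij}$.

(a) This is a special case of (1.4).

(b) Here $\kappa$ can be taken arbitrarily large. So (1.3) gives, for every $D$ and uniformly in $x\ge0$,
$$|\mathbb P(\pm\zeta_{ii}>x)-\mathbb P(\mathsf z>x)|\le CN^{-c}\,\mathbb P(\mathsf z>x)+CN^{-D}.$$
This proves the tail asymptotics. For the moments, integrate against $nx^{n-1}$ over $[0,N^3]$, with $D=3n+1$. The crude bound $\mathbb E|\zeta_{ii}|^m\le C_mN^{2m}$, with $m=3n+1$, shows that the range $x>N^3$ contributes $O(1/N)$.

(c) By (1.4), both maxima have the same limiting laws as maxima of independent chi-square variables. The stated limits follow from
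$$\mathbb P(\chi_1^2>t)\sim\sqrt{2/(\pi t)}\,e^{-t/2},\qquad\mathbb P(\chi_2^2>t)=e^{-t/2}.$$
In particular, $\max_i\zeta_{ii}^2/\log N\to2$ and $\max_{i<j}|\zeta_{ij}|^2/\log N\to4$ in probability. After undoing the normalisation, the diagonal and off-diagonal maxima both give the stated constant. ∎
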